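\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Critical Chirality without Gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it We give a short proof of the theorem of Da Lio and Rivi\`ere on $L^2$ solutions of $\dv(S\nabla u)=0$ in the plane. It combines duality with a gradient bound for the adjoint system, which follows from one pointwise identity and Wirtinger's inequality. The argument also extends to higher dimensions.}

\section{Introduction}

Rivi\`ere proved in \cite{Riv} that $W^{1,2}$ solutions of the planar system
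\[
-\Delta u=\Om\cdot\nabla u
\]
are continuous whenever $\Om\in L^2$ is antisymmetric. Starting from Uhlenbeck's Coulomb gauge \cite{Uh}, he built a change of frame that turns the right-hand side into a sum of Jacobians, to which Wente's inequality \cite{Wen} applies.

Da Lio and Rivi\`ere \cite{DLR} later found a different compensation in the system
\begin{equation}\label{main}
\dv(S\,\nabla u)=0 .
\end{equation}
Here $u$ is only in $L^2$, and $S$ is a {\it chirality operator}, that is, a $\dot W^{1,2}$ field of orthogonal matrices with $S^2=Id$. Their proof also rests on gauges. They obtain a conjugate function from the Bourgain--Brezis inequality \cite{BB}, diagonalize $S$ by moving frames, apply a Coulomb gauge, and pass to a first order system over the quaternions. They then construct a further, quaternionic, gauge by a continuity method and conclude with a Morrey iteration in $L^{2,\infty}$. With Wettstein \cite{DLRW} they carried this construction over to Dirac equations in dimensions $3$ and $4$. We know of no other proof of their theorem.

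The proof given here needs none of these steps, and it treats all $n$ at once. The statement is as follows.

\begin{Th}\label{th1}
Let $S\in W^{1,2}_{loc}(\R^2,O(n))$ and let $u\in L^2_{loc}(\R^2,\R^n)$ solve \eqref{main} in the sense of distributions. Then $u\in\bigcap_{p<2}W^{1,p}_{loc}(\R^2,\R^n)$.\hfill$\Box$
\end{Th}

As in \cite{DLR}, $S\nabla u$ means $\nabla(Su)-(\nabla S)u$. Theorem~\ref{th1} contains the main result of that paper, \cite[Theorem 1]{DLR}, where $S\in\dot W^{1,2}(\R^2)$, $S^2=Id$ and $u\in L^2(\R^2)$. We never use $S^2=Id$.\footnote{This is only a formal gain: one can always pass to the involution $\left(\begin{smallmatrix}0&S^t\\ S&0\end{smallmatrix}\right)$ and the solution $(u,0)$.} We deduce the theorem from the following estimate.

\begin{Th}\label{th2}
For $2<s<\infty$ there are $\eps_0,C_0>0$, depending only on $n$ and $s$, with the following property. If $S\in W^{1,2}(B_2,O(n))$, $\|\nabla S\|_{L^2(B_2)}\le\eps_0$, and $u\in L^2(B_2,\R^n)$ solves \eqref{main} in $B_2$, then
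\[
\|u\|_{L^s(B_{1/2})}\le C_0\,\|u\|_{L^2(B_1)} .
\]
\end{Th}

The idea is to test \eqref{main} with solutions $\psi$ of the adjoint system. Since $(\nabla S)u$ is merely integrable, this requires a bound on $\|\nabla\psi\|_\infty$. The quantity $|\nabla\psi|^2$ does not change under a rotation of the frame, so we estimate it directly instead of choosing a frame. Its gradient turns out to be a source term plus a sum of terms $F\,\nabla^\perp G$ (Lemma~\ref{lm-id} and \eqref{FG}). These are exactly the terms that Wente's inequality controls.

\begin{Rm}
The duality scheme is that of Brezis's solution of Serrin's conjecture \cite{Bre}; see \cite{LLS} for very weak solutions with Sobolev coefficients. Those works assume Dini type continuity of the coefficients, and for general coefficients regularity can fail \cite{JMS}. Here $S$ may be discontinuous. Bounding a conformal factor by means of Jacobians is a classical device \cite{MS,Hel}. Sharp \cite{Sh} uses Coulomb gauges to get related bounds for unitary connections under a curvature condition. Lemma~\ref{lm-id} is a first order form of Bochner's formula. Our contribution is the observation that this identity makes the gauges unnecessary.\hfill$\Box$
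\end{Rm}

\begin{Rm}
The first order formulation \cite[Theorem 3]{DLR} follows at once. Let $P_L,P_R$ be complementary orthogonal projections of class $W^{1,2}_{loc}$, and let $f\in L^2_{loc}(\R^2,\C^n)$ satisfy $P_L\p_zf=0$ and $P_R\p_{\bar z}f=0$. For $S=P_R-P_L$ we have $S\p_zf=\p_zf$ and $S\p_{\bar z}f=-\p_{\bar z}f$. Hence $\dv(S\nabla f)=2\p_{\bar z}(S\p_zf)+2\p_z(S\p_{\bar z}f)=0$, and Theorem~\ref{th1} applies to the real and imaginary parts of $f$.\hfill$\Box$
\end{Rm}

The proof of Theorem~\ref{th1} occupies Sections 2 and 3. In Section 4, which is not needed for it, we show that the same argument works in higher dimensions. The Lorentz space $L^{m,2}$ below is the one used in \cite{DLRW}.

\begin{Th}\label{th3}
Let $m\ge3$ and $S\in W^{1,m}_{loc}(\R^m,O(n))$ with $\nabla S\in L^{m,2}_{loc}$. Every solution $u\in L^{m/(m-1)}_{loc}(\R^m,\R^n)$ of \eqref{main} lies in $\bigcap_{p<m}W^{1,p}_{loc}(\R^m,\R^n)$.\hfill$\Box$
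\end{Th}

For $m=3,4$ this covers $S\in W^{2,m/2}_{loc}$, by the embedding $W^{1,m/2}_{loc}\subset L^{m,2}_{loc}$. The case $m=3$, $S\in W^{2,3/2}_{loc}$ was left open in the introduction of \cite{DLRW}.

We write $B_r$ for the ball of radius $r$ about $0$, $\la\cdot,\cdot\ra$ for the scalar product of $\R^n$, and $\|\cdot\|_p$ for the $L^p$ norm on the whole space. Matrices carry the Euclidean norm, so $|S|=\sqrt n$ on $O(n)$. For a tuple of matrices $\Om=(\Om_\alpha)$ we put $\Om\cdot\nabla\psi=\sum_\alpha\Om_\alpha\p_\alpha\psi$. For a planar vector field $W$ we put $W^\perp=(-W_2,W_1)$. Constants $C$ depend only on the dimensions, and constants $C_q$ also on $q$.

\section{Preliminaries}

\subsection{The Laplacian}

Let $\Gamma=\frac1{2\pi}\log|x|$. We use three textbook facts, see \cite{GT,St}.
\begin{itemize}
\item[(a)] If $1<q<2$ and $h\in L^q(\R^2)$ vanishes outside $B_2$, then by the H\"older and Hardy--Littlewood--Sobolev inequalities
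\[
\|\Gamma*h\|_{L^\infty(B_2)}+\|\nabla(\Gamma*h)\|_{2q/(2-q)}\le C_q\|h\|_q .
\]
\item[(b)] If $h\in C_c^\infty(\R^2)$, then $\nabla(\Gamma*h)\to0$ at infinity and $\|\nabla^2(\Gamma*h)\|_2=\|h\|_2$.
\item[(c)] If $1<p<\infty$, $k\ge-1$ is an integer and $\Delta v\in W^{k,p}_{loc}$, then $v\in W^{k+2,p}_{loc}$.
\end{itemize}

\subsection{Wente's inequality in polar coordinates}

We recall the form of Wente's inequality that we need, with the argument of Brezis and Coron \cite{BC}.

\begin{Lm}\label{lm-wente}
Let $F,G\in C^\infty(\R^2)$ have gradients in $L^2$. In polar coordinates about any point,
\[
\int_0^\infty\Big|\int_0^{2\pi}F\,\p_\theta G\,d\theta\Big|\,\frac{dr}{r}\le\|\nabla F\|_2\,\|\nabla G\|_2 .
\]
\end{Lm}

\noindent{\bf Proof of Lemma \ref{lm-wente}.} The inner integral is unchanged if we subtract from $F$ its mean on the circle. By Wirtinger's inequality its absolute value is therefore at most
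\[
\|\p_\theta F\|_{L^2(d\theta)}\|\p_\theta G\|_{L^2(d\theta)}\le r^2\,\|\nabla F\|_{L^2(d\theta)}\|\nabla G\|_{L^2(d\theta)} .
\]
Now apply the Cauchy--Schwarz inequality for the measure $r\,dr$.\hfill$\Box$

\section{Regularity of solutions to $\dv(S\nabla u)=0$: proof of Theorem~\ref{th1}}

To a matrix field $T$ we associate the antisymmetric potential
\[
\Om[T]:=\tfrac12\big(T\,\nabla T^t-\nabla T\,T^t\big).
\]
Since $SS^t=Id$, we have $\Om[S]=S\nabla S^t$. In terms of $w:=Su$, equation \eqref{main} reads $\Delta w=\dv((\nabla S)u)$, or equivalently
\begin{equation}\label{weak}
\int\la w,\ \Delta\varphi+\Om[S]\cdot\nabla\varphi\ra\,dx=0\qquad\mbox{for all }\varphi\in C_c^\infty .
\end{equation}

\subsection{A gradient bound for the adjoint system}

\begin{Lm}\label{lm-id}
Let $\Om_1,\Om_2$ be antisymmetric and let $\psi\in C^2(\R^2,\R^n)$ solve $\Delta\psi+\Om\cdot\nabla\psi=g$. Put $a=\p_1\psi$, $b=\p_2\psi$ and
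\[
W:=\la a,\nabla b\ra-\la b,\nabla a\ra+\la a,\Om\, b\ra .
\]
Then
\begin{equation}\label{id}
\tfrac12\nabla|\nabla\psi|^2=\la g,\nabla\psi\ra+W^\perp .
\end{equation}
\end{Lm}

\noindent{\bf Proof of Lemma \ref{lm-id}.} We use $\p_1b=\p_2a$, the antisymmetry of $\Om_1$, the equation, and $\la b,\Om_2b\ra=0$:
\begin{align*}
W_1&=\la a,\p_2a\ra-\la b,\ \p_1a+\Om_1a\ra\\
&=\la a,\p_2a\ra-\la b,\ g-\p_2b-\Om_2b\ra=\tfrac12\p_2|\nabla\psi|^2-\la g,b\ra .
\end{align*}
Exchanging the roles of the two variables gives $-W_2=\frac12\p_1|\nabla\psi|^2-\la g,a\ra$.\hfill$\Box$

\begin{Prop}\label{prop}
Let $1<q<2$. There is $\eps_q>0$, depending only on $n$ and $q$, with the following property. Let $T$ be a smooth $n\times n$ matrix field on $\R^2$, constant outside $B_2$, with $|T|\le\sqrt n$ and $\|\nabla T\|_2\le\eps_q$. Then for every $g\in C_c^\infty(B_2,\R^n)$ the system
\begin{equation}\label{adj}
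\Delta\psi+\Om[T]\cdot\nabla\psi=g\qquad\mbox{in }\R^2
\end{equation}
has a smooth solution such that
\begin{align}
\|\psi\|_{L^\infty(B_2)}+\|\nabla\psi\|_{L^2(B_2)}&\le C_q\|g\|_q ,\label{low}\\
\|\nabla\psi\|_\infty&\le C\|g\|_\infty .\label{lip}
\end{align}
\end{Prop}

\noindent{\bf Proof of Proposition \ref{prop}.} Write $\Om=\Om[T]$ and $\eps=\|\nabla T\|_2$. Then $\Om$ vanishes outside $B_2$ and $\|\Om\|_2\le C\eps$.

\medskip
\noindent{\bf Step 1: existence.} By (a) and H\"older's inequality, the operator $h\mapsto\Om\cdot\nabla(\Gamma*h)$ has norm at most $C_q\eps$ on $L^q(B_2,\R^n)$. We choose $\eps_q$ so that this is at most $\frac12$. The Neumann series gives $h$ with
\[
h+\Om\cdot\nabla(\Gamma*h)=g,\qquad\|h\|_q\le2\|g\|_q .
\]
Then $\psi:=\Gamma*h$ solves \eqref{adj}, and \eqref{low} follows from (a) because $2q/(2-q)>2$. Since $\Om$ and $g$ are smooth, repeated use of (c) shows that $\psi$ is smooth. Thus $h\in C_c^\infty$. By (b), $\nabla\psi\to0$ at infinity, so $M:=\|\nabla\psi\|_\infty$ is finite, and
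\begin{equation}\label{D}
D:=\|\nabla^2\psi\|_2=\|g-\Om\cdot\nabla\psi\|_2\le C(\|g\|_\infty+\eps M).
\end{equation}

\noindent{\bf Step 2: the gradient bound.} Inserting the definition of $\Om[T]$ in the field $W$ of Lemma~\ref{lm-id}, we get
\begin{equation}\label{FG}
W=\sum_i(a_i\nabla b_i-b_i\nabla a_i)+\frac12\sum_{i,j,l}(a_ib_j-a_jb_i)\,T_{il}\,\nabla T_{jl}=:\sum_\nu F_\nu\nabla G_\nu .
\end{equation}
As $|a|,|b|\le M$ and $|T|\le\sqrt n$, the product rule gives
\begin{equation}\label{FGest}
\sum_\nu\|\nabla F_\nu\|_2\|\nabla G_\nu\|_2\le C\big(D^2+(MD+M^2\eps)\,\eps\big)\le C(D^2+\eps^2M^2).
\end{equation}
In polar coordinates about an arbitrary point $y$, the radial component of \eqref{id} is
\[
\tfrac12\,\p_r|\nabla\psi|^2=\la g,\p_r\psi\ra-\frac1r\sum_\nu F_\nu\,\p_\theta G_\nu .
\]
We integrate first in $\theta\in(0,2\pi)$ and then in $r\in(0,\infty)$. Since $\nabla\psi\to0$ at infinity, Lemma~\ref{lm-wente} yields
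\[
\pi|\nabla\psi(y)|^2\le M\int_{B_2}\frac{|g(x)|}{|x-y|}\,dx+\sum_\nu\|\nabla F_\nu\|_2\|\nabla G_\nu\|_2 .
\]
The integral is at most $4\pi\|g\|_\infty$. Taking the supremum over $y$ and using \eqref{FGest} and \eqref{D}, we find
\begin{equation}\label{absorb}
M^2\le C\big(M\|g\|_\infty+\|g\|_\infty^2+\eps^2M^2\big).
\end{equation}
After decreasing $\eps_q$ we can absorb the last term, and \eqref{lip} follows.\hfill$\Box$

\subsection{The duality argument}

\noindent{\bf Proof of Theorem \ref{th2}.} Let $q=s/(s-1)\in(1,2)$ and $\Om=\Om[S]$. Fix $\chi\in C_c^\infty(B_2,[0,1])$ with $\chi=1$ on $B_1$. Let $\bar S$ be the mean of $S$ on $B_2$ and put
\[
T:=\chi S+(1-\chi)\bar S .
\]
Then $|T|\le\sqrt n$ and $T=S$ on $B_1$. By Poincar\'e's inequality, $\|\nabla T\|_2\le C\eps_0\le\eps_q$ for small $\eps_0$. The mollifications $T_k$ of $T$ at small scales tending to $0$ therefore satisfy the hypotheses of Proposition~\ref{prop}. Moreover $T_k\to T$ boundedly a.e.\ and $\nabla T_k\to\nabla T$ in $L^2$. Hence $\Om[T_k]\to\Om$ in $L^2(B_1)$.

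Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. Given $g\in C_c^\infty(B_{1/2},\R^n)$, let $\psi_k$ be the solution that Proposition~\ref{prop} provides for $T_k$. The test function $\varphi=\eta\psi_k$ satisfies
\begin{equation}\label{test}
\begin{split}
\Delta\varphi+\Om\cdot\nabla\varphi=g&+\eta\,(\Om-\Om[T_k])\cdot\nabla\psi_k\\
&+2\nabla\eta\cdot\nabla\psi_k+(\Delta\eta+\Om\cdot\nabla\eta)\,\psi_k .
\end{split}
\end{equation}
By \eqref{lip}, the second term on the right tends to $0$ in $L^2(B_1)$. By \eqref{low}, the last two are bounded in $L^2(B_1)$ by $C_q\|g\|_q$. Inserting $\varphi$ in \eqref{weak} and letting $k\to\infty$, we obtain
\[
\Big|\int\la w,g\ra\,dx\Big|\le C_q\,\|w\|_{L^2(B_1)}\,\|g\|_q .
\]
Such $g$ are dense in $L^q(B_{1/2},\R^n)$ and $|w|=|u|$, so the theorem follows.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.} The equation and the energy $\int|\nabla S|^2$ are invariant under translations and dilations. For each $s\in(2,\infty)$, Theorem~\ref{th2} thus applies on a small enough ball around any point. Hence $u\in L^s_{loc}$ for all $s<\infty$, and $(\nabla S)u\in L^p_{loc}$ for all $1<p<2$. Since $\Delta w=\dv((\nabla S)u)$, fact (c) gives $w\in W^{1,p}_{loc}$. Finally $u=S^tw$, so $\nabla u=(\nabla S^t)w+S^t\nabla w\in L^p_{loc}$.\hfill$\Box$

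\section{Proof of Theorem~\ref{th3}: the case $m\ge3$}

Now $\Gamma$ is the fundamental solution of $\Delta$ in $\R^m$. Let $f^*$ be the decreasing rearrangement of $|f|$ and set $\|f\|_{m,2}^2=\int_0^\infty t^{2/m-1}f^*(t)^2\,dt$. We use the following standard properties, see \cite{Gra}. This quantity is equivalent to a translation invariant norm and it controls $\|f\|_m$. It is invariant under $f\mapsto\rho f(\rho\,\cdot)$ and tends to $0$ on shrinking balls. By interpolation, $\|\nabla^2(\Gamma*h)\|_{m,2}\le C\|h\|_{m,2}$. Lemma~\ref{lm-wente} is replaced by the Hardy--Littlewood rearrangement inequality
\begin{equation}\label{HL}
\int_{\R^m}|x-y|^{2-m}|f(x)|^2\,dx\le C\|f\|_{m,2}^2\qquad\mbox{for all }y\in\R^m .
\end{equation}

\noindent{\bf Step 1.} {\it Proposition~\ref{prop} holds in $\R^m$ for $1<q<m$ if $\eps:=\|\nabla T\|_{m,2}\le\eps_q$, with \eqref{low} replaced by $\|\psi\|_{W^{2,q}(B_2)}\le C_q\|g\|_q$.}

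We have $\|\Om\|_m\le C\eps$ and $\|\nabla(\Gamma*h)\|_{mq/(m-q)}\le C_q\|h\|_q$. So the same Neumann series gives a solution $\psi=\Gamma*h$ with $h\in C_c^\infty$ and $\|h\|_q\le2\|g\|_q$. The $W^{2,q}$ bound is the Calder\'on--Zygmund estimate. With $M=\|\nabla\psi\|_\infty$, inequality \eqref{D} holds for $D:=\|\nabla^2\psi\|_{m,2}$.

Let $W^{\alpha\beta}=-W^{\beta\alpha}$ be the field $W$ of Lemma~\ref{lm-id} formed with $a=\p_\alpha\psi$ and $b=\p_\beta\psi$. By the antisymmetry of $\Om$,
\[
\sum_\alpha W^{\alpha\beta}_\alpha=\sum_\alpha\la\p_\alpha\psi,\p_\alpha\p_\beta\psi\ra-\la\p_\beta\psi,\Delta\psi+\Om\cdot\nabla\psi\ra=\tfrac12\p_\beta|\nabla\psi|^2-\la g,\p_\beta\psi\ra .
\]
Taking the divergence, we get
\[
\tfrac12\Delta|\nabla\psi|^2=\dv\la g,\nabla\psi\ra+R,\qquad R:=\sum_{\alpha<\beta}\big(\p_\beta W^{\alpha\beta}_\alpha-\p_\alpha W^{\alpha\beta}_\beta\big).
\]
Each $W^{\alpha\beta}$ has the form \eqref{FG}, so $R$ is a sum of Jacobians $\p_\beta F\,\p_\alpha G-\p_\alpha F\,\p_\beta G$, and
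\[
|R|\le C\big(|\nabla^2\psi|^2+M^2|\nabla T|^2\big).
\]
Thus $R$ is bounded and integrable. Since $\nabla\psi\to0$ at infinity, Liouville's theorem gives $\frac12|\nabla\psi|^2=\Gamma*\dv\la g,\nabla\psi\ra+\Gamma*R$. By \eqref{HL}, $M^2\le C(M\|g\|_\infty+D^2+\eps^2M^2)$. This gives \eqref{absorb} and hence \eqref{lip}.

\medskip
\noindent{\bf Step 2.} {\it If $u\in L^\sigma_{loc}$ with $\frac m{m-1}\le\sigma<s<\infty$ and $\frac1s>\frac1\sigma-\frac1m$, then $u\in L^s_{loc}$.}

Let $q$ and $\sigma'$ be the conjugate exponents of $s$ and $\sigma$, so that $1<q<\sigma'\le m$. After a translation and a dilation, $\|\nabla S\|_{L^{m,2}(B_2)}$ is as small as we wish. Define $T$ and $T_k$ as in the proof of Theorem~\ref{th2}. We have
\[
\|S-\bar S\|_{L^{m,2}(B_2)}\le C\|S-\bar S\|_{L^{2m}(B_2)}\le C\|\nabla S\|_{L^m(B_2)} .
\]
So Step 1 applies to $T_k$, and $\Om[T_k]\to\Om[S]$ in $L^m(B_1)$. The second term on the right of \eqref{test} then tends to $0$ in $L^m(B_1)\subset L^{\sigma'}(B_1)$.

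Since $\frac1q-\frac1m<\frac1{\sigma'}$, the space $W^{2,q}(B_2)$ embeds in $W^{1,\sigma'}(B_2)$. It also embeds in $L^t(B_2)$ for $\frac1t=\frac1{\sigma'}-\frac1m$, including when $t=\infty$. The last two terms of \eqref{test} are therefore bounded in $L^{\sigma'}(B_1)$ by a constant times $\|g\|_q$, uniformly in $k$ and $g$. As before, \eqref{weak} gives $u\in L^s(B_{1/2})$.

\medskip
\noindent{\bf Step 3.} For any $s<\infty$, finitely many applications of Step 2 give $u\in L^s_{loc}$. Then $(\nabla S)u\in L^p_{loc}$ for all $p<m$, and we conclude from (c) as in the proof of Theorem~\ref{th1}.\hfill$\Box$

\end{document}
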